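\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\mse}{\mathrm{mse}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\plto}{\overset{\mathrm{PL}(2)}{\to}}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A Short Proof of State Evolution for Decentralized Generalized
Approximate Message-Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given for Takeuchi's state evolution theorem
for decentralized generalized approximate message-passing (GAMP) on a tree.
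Each sensing matrix is shown to act in the large system limit as a fixed
linear operator, the sum of a Gaussian isometry and the adjoint of another.
By linearity, this has to be checked only on a vector orthogonal to those
already multiplied, where it follows from one identity. Two applications of
Stein's lemma then yield the state evolution. For Bayes-optimal denoisers and
homogeneous nodes, a comparison argument shows that the recursion has the same
limit as that of centralized GAMP. Counterexamples show that two claims of the
original paper need correction: denoisers cannot jump in their first argument,
and the Bayes-optimal recursion need not converge for heterogeneous nodes.
\end{abstract}

\section{Introduction}
\subsection{Background}
Approximate message-passing (AMP)~\cite{Donoho09} and generalized AMP
(GAMP)~\cite{Rangan11} estimate a signal by alternating matrix-vector products
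with scalar denoising. For Gaussian sensing matrices, an Onsager correction
makes the errors at the denoiser inputs asymptotically Gaussian. Their
covariances obey a deterministic recursion, known as state
evolution~\cite{Bayati11,Javanmard13}.

Takeuchi~\cite{Takeuchi24} introduced decentralized GAMP (D-GAMP) for
measurements stored at the nodes of a tree, extending an algorithm of Hayakawa
\emph{et al.}~\cite{Hayakawa18}. The nodes interleave local GAMP iterations
with a few rounds of consensus propagation~\cite{Moallemi06}, so that each
works with delayed and incomplete information. The main
theorem~\cite[Theorem~1]{Takeuchi24} says that state evolution holds
nevertheless. Its proof embeds D-GAMP in a general error model and establishes
ten properties of that model by a four-stage induction.

\subsection{Contributions}
The main contribution of this paper is a short proof of that theorem
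(Theorem~\ref{th_SE}). It rests on one rule (Proposition~\ref{prop}): in the
limit, a Gaussian matrix with aspect ratio $\delta$ and its transpose act as
\[
\sG+\delta^{-1}\sH^{*}\qquad\text{and}\qquad\sH+\delta\sG^{*},
\]
where $\sG$ and $\sH$ are scaled isometries into spaces of Gaussian variables.
The operators are fixed before the algorithm runs. The induction therefore
needs only to multiply a vector orthogonal to the earlier ones, and it never
sees the network or the Onsager correction. These enter afterwards, through
the computation of two adjoints.

This removes the error model, the pseudo-inverses, the cancellation of
regression coefficients against Onsager terms, and the limit theorems and
moment bounds that \cite{Takeuchi24} imports from earlier work. No state
evolution theorem is quoted, and only textbook probability is used.
Section~\ref{sec_SE} compares the hypotheses with the printed ones.

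A second contribution (Theorem~\ref{th_Bayes}) concerns the principal
application of the theorem, the convergence of the Bayes-optimal recursion for
homogeneous nodes. The long-memory strategy of \cite{Takeuchi24} is replaced
by a two-sided comparison with centralized GAMP.

\subsection{Related Work}
Conditioning on past matrix-vector products is due to
Bolthausen~\cite{Bolthausen14} and Bayati and Montanari~\cite{Bayati11}; see
\cite{Feng22} for a survey and \cite{Berthier20,Gerbelot23} for extensions.
Orthonormalizing the multiplied vectors is also an established
device~\cite{Lu21,Li22,Reeves25,Chen26}.

The closest work is on tensor programs. The notion of a program, and the
splitting of a product into a Gaussian part and a correction, are due to
Yang~\cite{Yang20}. Yang and Littwin~\cite{Yang23} write the limit as an
operator and observe that transposition becomes the adjoint.
Proposition~\ref{prop} is a version of their master theorem for inputs with
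few moments, and no novelty is claimed for the rule itself. The point here is
that using the operators \emph{inside} the induction gives a proof in less
than a page, without the pseudo-inverses and the rank stability argument of
\cite{Yang20}.

The simplest other self-contained route known to the author is the coupling of
Reeves~\cite{Reeves25}. It gives more than is needed here, namely
non-asymptotic bounds for non-separable functions. Besides the coupling, it
uses a stability estimate, a comparison of empirical and limiting covariance
matrices, and Gaussian concentration. Its bounds concern one symmetric matrix,
fixed Lipschitz functions, and a positive definite covariance. Reaching
Theorem~\ref{th_SE} from them would take further reductions for the $L$
rectangular matrices, the empirical coefficients, and discontinuous
measurement functions. The present proof treats these directly.

Ranasinghe \emph{et al.}~\cite{Ranasinghe26} pointed out that the form of
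Stein's lemma used in \cite{Takeuchi24} fails for functions with jumps.

\subsection{Organization}
Sections~\ref{sec_model} and~\ref{sec_alg} recall the model and the algorithm.
Section~\ref{sec_main} states the results, Section~\ref{sec_counter} gives the
counterexamples, and Section~\ref{sec_concl} concludes. The proofs are in the
appendices.

\subsection{Notation}
Scalar functions act on vectors element-wise, and $\partial_1$ is the
derivative in the first argument, set to zero where it does not exist. For
$\bs a,\bs b\in\mathbb R^n$, let $\ip{\bs a}=n^{-1}\sum_ia_i$ and
$\ip{\bs a,\bs b}=n^{-1}\bs a^\tp\bs b$. Orthonormality of vectors refers to
this inner product. The letter $\Gamma$ denotes a standard Gaussian variable,
and $K$ a constant. Limits of random quantities are almost sure.
\emph{Stein's lemma} is the identity $\E[\Gamma F(\Gamma)]=\E[F'(\Gamma)]$ for
Lipschitz $F:\mathbb R\to\mathbb R$.

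\section{Measurement Model}\label{sec_model}
A network has nodes $l=1,\ldots,L$, neighborhoods $\mathcal N[l]$, and graph
distance $d$. Node $l$ knows $\bs A[l]\in\mathbb R^{M[l]\times N}$ and observes
the signal $\bs x\in\mathbb R^N$ through
\[
\bs y[l]=g[l](\bs z[l],\bs w[l]),\qquad \bs z[l]=\bs A[l]\bs x,
\]
where $\bs w[l]$ is noise. In the large system limit, $N\to\infty$ with $L$ and
$\delta[l]=M[l]/N$ fixed. The node index is dropped from formulas that involve
a single node.

\section{Decentralized GAMP}\label{sec_alg}
\subsection{Overview}
Every node starts from $\hat{\bs x}_0=\bs 0$, $\tilde{\bs z}_0=\bs 0$, and
$v_0=\E\|\bs x\|^2/(LM)$. Fix positive integers $J$ and $T[l]$, and let
$T=\max_lT[l]$. Node $l$ is \emph{active} in iteration $t\ge0$ if
$(t\bmod T)<T[l]$, and then performs the following updates. Otherwise it copies
the results of iteration $t-1$.

\subsection{Outer Module}
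The node computes
\begin{equation}\label{outer}
\hat{\bs z}_t=f_\Out(\tilde{\bs z}_t,\bs y;v_t),\qquad
\xi_{\Out,t}=\ip{\partial_1f_\Out(\tilde{\bs z}_t,\bs y;v_t)},\qquad
\bs x_t=\frac{\hat{\bs x}_t}{L}-\frac{\bs A^\tp\hat{\bs z}_t}{\xi_{\Out,t}}.
\end{equation}

\subsection{Consensus Propagation}
To aggregate local quantities $a_t[l]$, the nodes keep messages on the edges,
initially zero. Whenever $T$ divides $t$, they run $J$ synchronous rounds of
\[
a[l\to l']\leftarrow a_t[l]+\sum_{k\in\mathcal N[l]\setminus\{l'\}}a[k\to l].
\]
The aggregate at node $l$ is $a_t[l]+\sum_{k\in\mathcal N[l]}a[k\to l]$. On a
tree, a value crosses one edge per round and never turns back. Hence the
aggregate is the sum of $a_\tau[k]$ over $(\tau,k)$ in
\[
\mathcal S_t[l]=\{(t,l)\}\cup\Bigl\{(\tau,k):k\ne l,\
\tau=T\bigl(\lfloor t/T\rfloor-\lfloor(d(k,l)-1)/J\rfloor\bigr)\ge0\Bigr\}.
\]
D-GAMP forms three aggregates:
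\begin{equation}\label{consensus}
\tilde{\bs x}_t[l]=\sum_{\mathcal S_t[l]}\bs x_\tau[k],\qquad
\eta_t[l]=|\mathcal S_t[l]|,\qquad
\sigma_t^2[l]=\sum_{\mathcal S_t[l]}\frac1{L\xi_{\Out,\tau}[k]}.
\end{equation}

\subsection{Inner Module}
The iteration ends with
\begin{gather}
\hat{\bs x}_{t+1}=f_\In(\tilde{\bs x}_t;\eta_t,\sigma_t^2),\qquad
\xi_{\In,t}=\ip{\partial_1f_\In(\tilde{\bs x}_t;\eta_t,\sigma_t^2)},\nonumber\\
\tilde{\bs z}_{t+1}=\bs A\hat{\bs x}_{t+1}
+\frac{\xi_{\In,t}}{L\delta\,\xi_{\Out,t}}\hat{\bs z}_t,\qquad
v_{t+1}=\frac{\sigma_t^2\xi_{\In,t}}{\delta\eta_t}.\label{inner}
\end{gather}

\section{Main Results}\label{sec_main}
\subsection{Definitions and Assumptions}
As in \cite{Takeuchi24}, test functions may depend on the coordinate and may be
defined piecewise.

\begin{definition}
A family of vectors with rows $a_1,\ldots,a_n$ converges to a random vector $S$
in the $\mathrm{PL}(k)$ sense if
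$n^{-1}\sum_i\{\Psi_i(a_i)-\E\Psi_i(S)\}\to0$ whenever $\Psi_i$ is a finite sum
of terms $1_D\psi_i$ of the following kind. The Borel set $D$ satisfies
$\mathbb P(S\in\partial D)=0$, and
\[
|\psi_i(0)|\le C_i,\qquad
|\psi_i(a)-\psi_i(b)|\le C_i\|a-b\|(1+\|a\|^{k-1}+\|b\|^{k-1}),
\]
where $n^{-1}\sum_iC_i^r$ is bounded for every $r\ge1$. Vectors of different
lengths are truncated to the shortest.
\end{definition}

Fix $p=2+\epsilon>2$, and put $\phi(\theta,z,w;v)=f_\Out(\theta,g(z,w);v)$.

\begin{assumption}\label{as_x}
The signal converges in the $\mathrm{PL}(p)$ sense to $X\in L^p$, and
$N^{-1}\E\|\bs x\|^2\to\E[X^2]>0$.
\end{assumption}
\begin{assumption}\label{as_w}
The vectors $\bs w[l]$ converge in the $\mathrm{PL}(p)$ sense, separately and
jointly, to absolutely continuous $W[l]\in L^p$.
\end{assumption}
\begin{assumption}\label{as_A}
The matrices $\bs A[l]$ are independent of each other, the signal, and the
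noise. Their elements are independent $\mathcal N(0,1/(LM[l]))$ variables.
\end{assumption}
\begin{assumption}\label{as_f}
Uniformly for $\sigma^2$ and $v$ near each value taken in the recursion below,
$f_\In$ and $\phi$ are Lipschitz in their first argument, and
$|\phi|\le K(1+|\theta|+|z|+|w|)$. The function $f_\In$ is continuous in
$\sigma^2$. The function $\phi$, and for $t=0$ the function
$\partial_1\phi(0,z,w;v)$, are continuous at all points with $(z,w)$ outside a
Lebesgue-null set.
\end{assumption}
\begin{assumption}\label{as_tree}
The network is a tree.
\end{assumption}

\subsection{State Evolution}\label{sec_SE}
The recursion of \cite{Takeuchi24} uses two centered Gaussian sequences per
node. These sequences, $X$, and $\{W[l]\}$ are mutually independent. The
covariance matrix of $(Z,Z_0,Z_1,\ldots)$ is $(L\delta)^{-1}$ times the second
moment matrix of $(X,\hat X_0,\hat X_1,\ldots)$. That of $(H_0,H_1,\ldots)$ is
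$L^{-1}$ times the second moment matrix of $(M_0,M_1,\ldots)$. Here
$\hat X_0=0$, $\bar v_0=\E[X^2]/(L\delta)$, and at an active node
\begin{gather}
M_t=\phi(Z_t,Z,W;\bar v_t),\qquad
\bar\xi_{\Out,t}=\E[\partial_1\phi(Z_t,Z,W;\bar v_t)],\qquad
\bar\zeta_t=\frac{\bar\xi_{\Out,t}\E[ZZ_t]-\E[ZM_t]}{\E[Z^2]},\label{SE1}\\
\bigl(\bar\eta_t[l],\ \tilde H_t[l],\ \bar\sigma_t^2[l]\bigr)
=\sum_{\mathcal S_t[l]}\frac{1}{\bar\xi_{\Out,\tau}[k]}
\bigl(\bar\zeta_\tau[k],\ H_\tau[k],\ L^{-1}\bigr),\qquad
\tilde X_t=\frac{\bar\eta_t}LX+\tilde H_t,\label{SE2}\\
\hat X_{t+1}=f_\In(\tilde X_t;\eta_t,\bar\sigma_t^2),\qquad
\bar\xi_{\In,t}=\E[\partial_1f_\In(\tilde X_t;\eta_t,\bar\sigma_t^2)],\qquad
\bar v_{t+1}=\frac{\bar\sigma_t^2\bar\xi_{\In,t}}{\delta\eta_t}.\label{SE3}
\end{gather}
Inactive nodes copy. The recursion is defined only if
$\bar\xi_{\Out,t}\ne0$, which is understood throughout. Call it
\emph{degenerate} if some $M_0[l]$ is almost surely zero or some
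$f_\In(\,\cdot\,;\eta_t,\bar\sigma_t^2)$ is a constant function.

\begin{theorem}\label{th_SE}
Let Assumptions~\ref{as_x}--\ref{as_tree} hold. If the recursion is not
degenerate, then for every $t$, jointly over $\tau\le t$ and over any set of
nodes $l$,
\begin{align}
(\bs z[l],\tilde{\bs z}_\tau[l],\bs w[l])&\plto(Z[l],Z_\tau[l],W[l]),
\label{claim1}\\
(\bs x,\ \tilde{\bs x}_\tau[l]-L^{-1}\bar\eta_\tau[l]\bs x)
&\plto(X,\tilde H_\tau[l]).\label{claim2}
\end{align}
If it is degenerate, the same holds for test functions with bounded $C_i$,
provided that the derivatives in (\ref{SE1}) and (\ref{SE3}) are almost surely
continuous at the points where they are evaluated.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_SE}.
\end{IEEEproof}

This is \cite[Theorem~1]{Takeuchi24}, with three differences from the printed
statement.

First, \cite{Takeuchi24} allows piecewise Lipschitz $f_\In$ and $\phi$, and
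defines $\bar\zeta_t=-\E[\partial_z\phi]$ with the pointwise derivative. If
$\phi$ has no jumps, this agrees with (\ref{SE1}) by Gaussian integration by
parts. With jumps the printed theorem is false, as Section~\ref{sec_jump}
shows. Definition~(\ref{SE1}) repairs it for jumps in $(z,w)$, which occur in
quantization and in the clipping example of \cite{Takeuchi24}. Jumps in the
first argument would require a different algorithm.

Second, some conditions that the original proof uses without listing them are
made explicit. The tree is used in \cite[Lemma~4]{Takeuchi24}. The continuity
conditions are what allow $v_t$, $\sigma_t^2$, and $\xi_{\Out,0}$ to be replaced
by their limits, and $\E[X^2]>0$ is needed in the first conditioning step.

Third, \cite{Takeuchi24} does not single out degenerate recursions. Its proof
does not cover them, since it needs the Gram matrices of the iterates to have
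nonsingular limits. For them Theorem~\ref{th_SE} asserts less than the printed
statement.

\subsection{Bayes-Optimal Denoisers}
With $\Delta\sim\mathcal N(0,v)$ independent of $W$, and $\Gamma$ independent
of $X$, the Bayes-optimal denoisers are
\[
f_\In(u;\eta,\sigma^2)=\E[X\mid\eta X/L+\sigma\Gamma=u],\qquad
f_\Out(\theta,y;v)=-v^{-1}\E[\Delta\mid g(\theta+\Delta,W)=y].
\]
Let $\mmse(s)$ be the minimum mean-square error for estimating $X$ from
$X+\sqrt s\,\Gamma$. For $0<e\le\E[X^2]$, define at node $l$
\[
I_l(e)=\E[\phi^2(\Theta,\Theta+\Delta,W;v)],\qquad v=e/(L\delta),
\]
where $\Theta\sim\mathcal N(0,\E[Z^2]-v)$ is independent of $(\Delta,W)$. Put
$\mse_t[l]=\E[(X-\hat X_t[l])^2]$.

\begin{theorem}\label{th_Bayes}
Let Assumptions~\ref{as_x}--\ref{as_tree} hold for the Bayes-optimal denoisers,
with $X$ non-constant. Then $\bar\eta_t=\eta_t$,
$\bar\sigma_t^2=\E[\tilde H_t^2]$, $\bar v_t=\mse_t/(L\delta)$, and
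$N^{-1}\|\hat{\bs x}_t-\bs x\|^2\to\mse_t$. At an active node,
\begin{equation}\label{mse}
\mse_{t+1}[l]=\mmse\Biggl(\frac{L}{\eta_t^2[l]}
\sum_{\mathcal S_t[l]}\frac1{I_k(\mse_\tau[k])}\Biggr).
\end{equation}
Suppose further that $\delta[l]$, $g[l]$, and the law of $W[l]$ do not depend on
$l$. Let $e_0=\E[X^2]$ and $e_{t+1}=\Phi(e_t)$ be the recursion of centralized
GAMP, where $\Phi(e)=\mmse(1/I_1(e))$ and $\Phi(0)=\Phi(0+)$. Then
\begin{equation}\label{sandwich}
e_t\le\mse_t[l]\le e_{\lfloor t/(LT)\rfloor},
\end{equation}
and $\mse_t[l]$ converges to the largest fixed point of $\Phi$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_Bayes}.
\end{IEEEproof}

If $\Phi$ has only one fixed point, the limit is the Bayes-optimal fixed point
of \cite{Barbier19}. This is the final conclusion of \cite{Takeuchi24}.

\section{Counterexamples}\label{sec_counter}
\subsection{Jumps}\label{sec_jump}
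These two examples are instances of the observation in \cite{Ranasinghe26}. Let
$L=1$, $W\sim\mathcal N(0,1)$, and $f_\Out=\theta-y$.

For $g=\operatorname{sign}(z+w)$, the pointwise derivative gives
$\bar\zeta_0=0$ and predicts $\ip{\tilde{\bs x}_0,\bs x}\to0$. By
Theorem~\ref{th_SE}, the limit is $\delta\E[Z\operatorname{sign}(Z+W)]>0$.

For $g=z+w$ and $f_\In=\operatorname{sign}$, we have $\xi_{\In,0}=0$, so that
$\tilde{\bs z}_1=\bs A\hat{\bs x}_1$. Proposition~\ref{prop} still applies.
Integration by parts gives (\ref{adjH}) with $\bar\xi_{\In,0}$ replaced by
$b>0$, twice the density of $\tilde X_0$ at zero. Since $M_0=-Z-W$, we obtain
$\ip{\tilde{\bs z}_1,\bs w}\to b/\delta$, whereas (\ref{claim1}) would give zero.

\subsection{Heterogeneous Nodes}
In \cite[Theorem~5]{Takeuchi24}, the recursion (\ref{mse}) is claimed to
converge without homogeneity. The proof takes $\E[\tilde H_t^2]$ to be
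decreasing, which overlooks the growth of $\mathcal S_t[l]$. The following
example oscillates forever.

Let $X=\rho^{-1/2}$ with probability $\rho$ and $X=0$ otherwise, and put
$\lambda=1/(2\rho\log(1/\rho))$. Given $X\ne0$, the posterior log-odds of this
event at noise variance $\alpha\lambda$ are
$(\alpha^{-1}-1+o(1))\log(1/\rho)$ in probability as $\rho\to0$. Moreover,
$1-\mmse$ is the mean of the posterior probability given $X\ne0$. We may
therefore fix a small $\rho$, with $\lambda$ rational, such that
$\mmse(0.9\lambda)\le0.1$ and $\mmse(1.1\lambda)\ge0.9$. This is the
all-or-nothing effect of \cite{ReevesXuZadik}.

Take $T=J=1$ and $L=100$. The tree consists of a hub, $97$ leaves attached to
it, and a path of length two from the hub to a node $k_*$. Use linear
measurements with $1/(L\delta)=0.7\lambda$. The noise is Gaussian, with variance
$70.01\lambda$ at $k_*$ and $0.01\lambda$ elsewhere. Then
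\[
1/I_k(e)=\lambda\,(0.01+0.7e+70\cdot1\{k=k_*\}).
\]
Let $m_t$ be the common value of $\mse_t$ at the $97$ leaves, and let
$\alpha_t\lambda$ be their argument of $\mmse$ in (\ref{mse}). At $t=0$ a leaf
aggregates two nodes, so $\alpha_0=35.5$ and $m_1\ge0.9$. At $t=1$ it aggregates
all nodes but $k_*$, so $\alpha_1\le71/99$ and $m_2\le0.1$. For $t\ge2$ it
aggregates all nodes, the other $96$ leaves with delay one, so
\[
0\le\alpha_t-0.71-0.672\,m_{t-1}\le0.028.
\]
By induction, $m_t\ge0.9$ for odd $t$ and $m_t\le0.1$ for even $t\ge2$.

\section{Conclusions}\label{sec_concl}
State evolution for D-GAMP follows from one linear rule for Gaussian matrices
and two applications of Stein's lemma. The tree matters only because a node
never receives its own messages back. With Bayes-optimal denoisers and
homogeneous nodes, decentralization slows the recursion by at most a factor
$LT$ and leaves its limit unchanged.

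\appendices
\section{Proof of Theorem~\ref{th_SE}}\label{app_SE}
\subsection{Preliminaries}
Say that vectors $\bs a_1,\ldots,\bs a_k$ \emph{tend to}
$S=(S_1,\ldots,S_k)\in L^p$ if, almost surely, the empirical law of their rows
converges weakly to the law of $S$ and their $p$th absolute moments converge to
those of $S$. In this subsection and the next, $p=2$ is allowed.

Let $\vartheta$ be a random finite-dimensional parameter with a deterministic
limit $\bar\vartheta$. Call $\psi(\,\cdot\,;\vartheta)$ \emph{admissible} if
$|\psi(a;\vartheta)|\le K(1+\|a\|)$ for parameters near $\bar\vartheta$, and
$\psi$ is almost surely continuous at $(S;\bar\vartheta)$. Linear combinations
with convergent coefficients are admissible.

\begin{lemma}\label{lem_basic}
Let $\bs a_1,\ldots,\bs a_k$ tend to $S$. Then $\ip{\bs a_i}\to\E[S_i]$ and
$\ip{\bs a_i,\bs a_j}\to\E[S_iS_j]$. Joint convergence is preserved on appending
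\begin{itemize}
\item an admissible $\psi(\bs a_1,\ldots,\bs a_k;\vartheta)$, with limit
$\psi(S;\bar\vartheta)$;
\item an independent $\bs\gamma\sim\mathcal N(\bs0,\kappa\bs I)$, with an
$\mathcal N(0,\kappa)$ limit independent of $S$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Fix an outcome. By Skorokhod's representation, a uniformly chosen row can be
realized so as to converge to $S$ almost surely. It then converges in $L^p$,
because the moments converge. Uniform integrability gives all claims except the
last.

For the last, let $\psi$ be bounded and continuous, and condition on the rows
$a_i$. By Hoeffding's inequality and the Borel--Cantelli lemma, the average of
$\psi(a_i,\gamma_i)-\E_\Gamma\psi(a_i,\sqrt\kappa\,\Gamma)$ tends to zero.
Countably many $\psi$ determine weak convergence. The average of $|\gamma_i|^p$
converges because its fourth central moment is $O(N^{-2})$.
\end{IEEEproof}

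We next fix the operators. Take independent standard Gaussian variables
$\Gamma_{l,i},\Gamma'_{l,i}$ for $l\le L$ and $i\ge1$, independent of $X$ and
$\{W[l]\}$. Let $\mathcal K_0$ be the space of square-integrable functions of $X$
and all $\Gamma'_{l,i}$. Let $\mathcal K_l$ be that of $W[l]$ and
$\{\Gamma_{l,i}\}_i$. Choose orthonormal bases of these separable Hilbert
spaces. Define $\sG_l:\mathcal K_0\to\mathcal K_l$ and
$\sH_l:\mathcal K_l\to\mathcal K_0$ by sending the $i$th basis element to
$(L\delta[l])^{-1/2}\Gamma_{l,i}$ and to $L^{-1/2}\Gamma'_{l,i}$, respectively.
All their values are jointly Gaussian and centered, with
\begin{equation}\label{iso}
\E[\sG Q\cdot\sG Q']=\frac{\E[QQ']}{L\delta},\qquad
\E[\sH R\cdot\sH R']=\frac{\E[RR']}{L}.
\end{equation}
In particular, orthogonal arguments have independent images.

\subsection{State Evolution for Programs}
A \emph{program} is a finite list of vectors, each with a random variable called
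its \emph{symbol}. A vector of type $0$ lies in $\mathbb R^N$ and has its symbol
in $\mathcal K_0$. A vector of type $l$ lies in $\mathbb R^{M[l]}$ and has its
symbol in $\mathcal K_l$. The list starts with $\bs x$ and the $\bs w[l]$, with
symbols $X$ and $W[l]$, and grows by two operations.
\begin{itemize}
\item Apply an admissible function to listed vectors of one type, with a
parameter determined by the current list. The symbol is
$\psi(S;\bar\vartheta)$.
\item Multiply a listed $\bs q$ of type $0$ by $\bs A[l]$, or a listed $\bs r$ of
type $l$ by $\bs A^\tp[l]$. If their symbols are $Q$ and $R$, then
\begin{equation}\label{rule}
\bs A\bs q\ \text{ has symbol }\ (\sG+\delta^{-1}\sH^*)Q,\qquad
\bs A^\tp\bs r\ \text{ has symbol }\ (\sH+\delta\sG^*)R.
\end{equation}
\end{itemize}
A program is \emph{regular} if, for each of the $2L$ matrices $\bs A[l]$ and
$\bs A^\tp[l]$, the vectors it multiplies have linearly independent symbols.

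\begin{proposition}\label{prop}
Let Assumptions~\ref{as_x}--\ref{as_A} hold. If a program is regular, or if
$p=2$, then its vectors of each type tend to their symbols.
\end{proposition}
\begin{IEEEproof}
Consider a regular program. We go through it step by step, inserting auxiliary
vectors. For each node we maintain orthonormal vectors $\{\bs u_i\}$ of type $0$
and $\{\bs v_j\}$ of type $l$. Their symbols $\{U_i\}$ and $\{V_j\}$ are
orthonormal bases for the spans of the symbols multiplied so far by $\bs A$ and
by $\bs A^\tp$. The products $\bs A\bs u_i$ and $\bs A^\tp\bs v_j$ are in the
list, with the symbols (\ref{rule}). Let $\bs P_u^\perp$ and $\bs P_v^\perp$
project onto the orthogonal complements of the two families, and let
$\mathcal F$ be the $\sigma$-field generated by the list. The induction
hypothesis is:
\begin{enumerate}
\item[(i)] The listed vectors of each type tend to their symbols.
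\item[(ii)] Symbols of type $l$ are functions of $W[l]$ and the $\sG U_i$ of node
$l$. Symbols of type $0$ are functions of $X$ and the $\sH V_j$ of all nodes.
\item[(iii)] Given $\mathcal F$, the matrices
$\bs B=\bs P_v^\perp\bs A\bs P_u^\perp$ of the $L$ nodes have the same joint law
as if the $\bs A[l]$ were replaced by independent copies.
\end{enumerate}
It holds initially, and admissible functions preserve it by
Lemma~\ref{lem_basic}.

Consider a product $\bs A\bs q$. Write
\begin{equation}\label{GS}
\bs q=\sum_i\ip{\bs u_i,\bs q}\bs u_i+c\,\bs u,
\end{equation}
where $c\ge0$ and $\bs u$ is an $\mathcal F$-measurable unit vector orthogonal
to the $\bs u_i$. The coefficients converge by (i), and $\lim c>0$ by
regularity. So $\bs u$ can be listed, with a unit symbol $U$ orthogonal to the
$U_i$. Since (\ref{rule}) is linear, it suffices to treat $\bs A\bs u$.

Given $\mathcal F$, the Gaussian arrays $\bs B\bs u$ and
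$\bs B(\bs I-\bs u\bs u^\tp/N)$ are uncorrelated, hence independent. The first
is $\bs P_v^\perp\bs A\bs u$ and has covariance $\bs P_v^\perp/(L\delta)$. Add to
it a fresh centered Gaussian vector with covariance
$(\bs I-\bs P_v^\perp)/(L\delta)$. The sum
$\bs\gamma\sim\mathcal N(\bs0,\bs I/(L\delta))$ is independent of $\mathcal F$.
Since $\ip{\bs v_j,\bs A\bs u}=\delta^{-1}\ip{\bs A^\tp\bs v_j,\bs u}$, we have
\begin{equation}\label{key}
\bs A\bs u
=\underbrace{\bs\gamma-\sum_j\ip{\bs v_j,\bs\gamma}\bs v_j}_{\bs P_v^\perp\bs\gamma}
+\frac1\delta\sum_j\ip{\bs A^\tp\bs v_j,\bs u}\bs v_j.
\end{equation}
Thus $\bs A\bs u$ is determined by $\mathcal F$ and $\bs\gamma$, and (iii)
persists when $\bs u$ joins the $\bs u_i$.

By (ii) and (\ref{iso}), $\sG U$ is independent of all present symbols of type
$l$. Lemma~\ref{lem_basic} lets us list $\bs\gamma$ with this symbol. The
coefficients in (\ref{key}) then converge:
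\[
\ip{\bs v_j,\bs\gamma}\to\E[V_j\,\sG U]=0,\qquad
\ip{\bs A^\tp\bs v_j,\bs u}\to\E[U(\sH+\delta\sG^*)V_j]=\E[V_j\,\sH^*U].
\]
If $R\in\mathcal K_l$ is orthogonal to all $V_j$, then $\sH R$ is independent of
$U$ by (ii), so $\E[R\,\sH^*U]=0$. Hence $\sH^*U$ lies in the span of the $V_j$,
that is, $\sH^*U=\sum_j\E[V_j\,\sH^*U]V_j$. It follows that (\ref{key}) tends to
$\sG U+\delta^{-1}\sH^*U$, jointly with the list. This proves (i) and (ii). A
product with $\bs A^\tp$ is the same step with the two sides exchanged and
$\delta$ replaced by $1/\delta$.

Now let $p=2$ and take any program. Build a twin program as follows. Replace the
parameters by their limits. Whenever a multiplied symbol is a combination
$Q=\sum_ic_iQ_i$ of symbols previously multiplied by the same matrix, replace the
product by that combination of the previous results. The twin is regular and has
the same symbols. Call $\bs a$ negligible if $\ip{\bs a,\bs a}\to0$. By
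induction, every vector differs negligibly from its twin. For an admissible
function, apply Lemma~\ref{lem_basic} to the inputs together with their twins;
the difference of the outputs tends to $0$. For a product, note that
$\bs q-\sum_ic_i\bs q_i$ is negligible, and that $\bs A$ and $\bs A^\tp$ preserve
negligibility. Indeed, their operator norm is almost surely bounded, since it
exceeds $(\sqrt M+\sqrt N+s)/\sqrt{LM}$ with probability at most
$e^{-s^2/2}$~\cite[Theorem~II.13]{Davidson01}.
\end{IEEEproof}

The vectors $\bs\gamma$ created in this proof have i.i.d.\ Gaussian elements and
are independent of each other, the signal, and the noise. Their symbols span the
variables $\sG_lQ$ and $\sH_lR$, where $Q$ and $R$ range over the symbols
multiplied at node $l$.

\subsection{Outer Module}
By (\ref{iso}), the Gaussian variables of the recursion can be realized as
\[
Z=\sG X,\qquad Z_t=\sG\hat X_t,\qquad H_t=-\sH M_t.
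\]
We show by induction that D-GAMP is a program in which
$\hat{\bs x}_t,\tilde{\bs z}_t,\hat{\bs z}_t,\tilde{\bs x}_t$ have the symbols
$\hat X_t,Z_t,M_t,\tilde X_t$. Inactive iterations add nothing to the list.
Appendix~\ref{app_xi} verifies that each coefficient $\xi$ converges to
$\bar\xi$ once the input of its denoiser has been listed, and that the program
stays regular unless the recursion is degenerate. The convergence of $v_t$ and
$\sigma_t^2$ then follows from their definitions.

Every $\sH R$ is independent of $X$, so $\sH^*X=0$ and $\bs z=\bs A\bs x$ has
symbol $Z$. Suppose that $\hat{\bs x}_t$ and $\tilde{\bs z}_t$ have the symbols
$\hat X_t$ and $Z_t$, as they do for $t=0$. Since $(Z,W)$ has a density, $\phi$
is admissible, and $\hat{\bs z}_t$ has symbol $M_t$. For all
$Q\in\mathcal K_0$,
\[
\E[\sG Q\cdot M_t]=\E[\sG Q\cdot(\bar\xi_{\Out,t}Z_t-\bar\zeta_tZ)].
\]
For $Q=X$ this is the definition of $\bar\zeta_t$. For $Q$ orthogonal to $X$,
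write $Z_t=\beta\,\sG Q+Z'$ with $\sG Q$ independent of $(Z',Z,W)$, and apply
Stein's lemma in the variable $\sG Q$. By (\ref{iso}), the identity says that
\begin{equation}\label{adjG}
\delta\,\sG^*M_t=(\bar\xi_{\Out,t}\hat X_t-\bar\zeta_tX)/L.
\end{equation}
Hence $\bs x_t$ in (\ref{outer}) has symbol
\[
\frac{\hat X_t}L-\frac{\sH M_t+\delta\sG^*M_t}{\bar\xi_{\Out,t}}
=\frac{\bar\zeta_tX/L+H_t}{\bar\xi_{\Out,t}}.
\]

\subsection{Inner Module}
Summing over $\mathcal S_t[l]$ shows that $\tilde{\bs x}_t$ has symbol
$\tilde X_t$. So $\hat{\bs x}_{t+1}$ has symbol $\hat X_{t+1}$. The only term of
$\tilde H_t[l]$ that comes from node $l$ is $H_t[l]/\bar\xi_{\Out,t}[l]$. For
$R\in\mathcal K_l$, Stein's lemma therefore gives
\[
\E[\sH R\cdot\hat X_{t+1}]=\bar\xi_{\In,t}\E[\sH R\cdot\tilde H_t]
=-\frac{\bar\xi_{\In,t}}{L\bar\xi_{\Out,t}}\E[RM_t],
\]
that is,
\begin{equation}\label{adjH}
\delta^{-1}\sH^*\hat X_{t+1}
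=-\frac{\bar\xi_{\In,t}}{L\delta\,\bar\xi_{\Out,t}}M_t.
\end{equation}
This cancels the Onsager term in (\ref{inner}). Thus $\tilde{\bs z}_{t+1}$ has
symbol $\sG\hat X_{t+1}=Z_{t+1}$, which closes the induction.

\subsection{Regularity and the Coefficients}\label{app_xi}
A bounded derivative that is almost surely continuous is admissible, and then
$\xi\to\bar\xi$ by Lemma~\ref{lem_basic}. This covers $\xi_{\Out,0}$. It also
covers the degenerate case of the theorem, where we use Proposition~\ref{prop}
with $p=2$. Assume from now on that the recursion is not degenerate.

Every denoiser input other than $\tilde{\bs z}_0$ contains a new product of its
own node. When considering $\tilde{\bs x}_t[l]$, list the product of node $l$
after those of the other nodes in iteration $t$; the order affects neither
vectors nor symbols. Suppose that the program is regular up to and including
this product. By (\ref{GS}) and (\ref{key}), after rescaling $\bs\gamma$ to unit
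variance, the input is
\begin{equation}\label{fresh}
\bs a=\bs\mu+c\bs P^\perp\bs\gamma,\quad\text{with symbol}\quad
\bar\mu+\bar c\,\Gamma,\qquad \bar c=\lim c\ne0.
\end{equation}
Here $\bs\mu$, $c$, $\bs P^\perp$, and the other arguments of the denoiser are
$\mathcal F$-measurable before the product. The variable $\Gamma$ is independent
of $\bar\mu$ and all earlier symbols of its type.

\emph{Regularity.} The first multiplied symbols, $X$ and $M_0$, are nonzero.
Each later one is a denoiser output. If it were in the span of earlier symbols,
it would not depend on $\Gamma$ in (\ref{fresh}). The denoiser would then be
almost surely constant in its first argument. For $f_\In$ this is excluded by
non-degeneracy, and for $\phi$ by $\bar\xi_{\Out,t}\ne0$.

\emph{Coefficients.} The following argument is needed only for derivatives that
are not almost surely continuous. Condition on $\mathcal F$, and let $F_i$ be
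the $K$-Lipschitz function applied to $a_i$. The projection
$\bs P=\bs I-\bs P^\perp$ has a fixed trace $r$. Discard the at most $4r$ indices
with $P_{ii}>1/4$. Split the others greedily into at most $4r+1$ blocks, each
with $\sum P_{ii}\le1/2$. On a block, $\bs P^\perp\bs\gamma$ has a covariance
matrix $\preceq\bs I$ with determinant at least $1-\sum P_{ii}\ge1/2$. Its
density is thus at most $\sqrt2$ times the standard Gaussian density, and
Hoeffding's inequality holds on the block with an extra factor $\sqrt2$. By the
Borel--Cantelli lemma, $\xi$ differs by $o(1)$ from the average over $i$ of
\[
\E_\Gamma[F_i'(\mu_i+c\Gamma)]=c^{-1}\E_\Gamma[\Gamma F_i(\mu_i+c\Gamma)].
\]
The right side contains no derivative and is admissible. Lemma~\ref{lem_basic},
and the same identity in the limit, give $\xi\to\bar\xi$.

\subsection{Test Functions}
At each node we have proved (\ref{claim1}) and (\ref{claim2}) for any single
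pseudo-Lipschitz test function. It remains to allow dependence on the
coordinate, pieces, and several nodes in (\ref{claim1}). In the degenerate case,
read $p=2$ and bounded $C_i$ below.

Each Gaussian symbol in (\ref{claim1}) and (\ref{claim2}) is a linear combination
of the symbols of the $\bs\gamma$'s. Replace its vector by the same combination
of the $\bs\gamma$'s. The difference has symbol $0$. Hence the rows $a_i$ of
either family satisfy
\[
N^{-1}\sum_i\|a_i-(b_i,h_i)\|^p\to0,
\]
where $b_i$ is the row of the signal or the noise, and the $h_i$ are i.i.d.\
Gaussian with the asserted law, independent of the $b_i$.

First take $D$ to be the whole space. By H\"older's inequality with exponents
$p/(p-2),p,p$, we may replace $\psi_i(a_i)$ by $\psi_i(b_i,h_i)$. Given the
$b_i$, these terms are independent, and after centering their $L^4$ norms are at
most $KC_i(1+\|b_i\|)$. The fourth moment of the centered sum is at most
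\[
3K^4\Bigl(\sum_iC_i^2(1+\|b_i\|)^2\Bigr)^2=O(N^2).
\]
By Markov's inequality and the Borel--Cantelli lemma, we may replace each term by
$\E_h\psi_i(b_i,h)$. This function of $b_i$ is pseudo-Lipschitz with constant
$KC_i$, so Assumption~\ref{as_x} or~\ref{as_w} gives the limit.

For general $D$, choose a compactly supported Lipschitz $\chi$ with values in
$[0,1]$ and $\E|1_D-\chi|(S)$ small, where $S$ is the limit of the rows. The case
just proved applies to $\chi\psi_i$. The error is at most
\[
KN^{-1}\sum_iC_i(1+\|a_i\|^2)\,|1_D-\chi|(a_i),
\]
plus the analogous expectation for $S$. The weights $C_i(1+\|a_i\|^2)$ are
uniformly integrable over $i$, by H\"older's inequality if $p>2$ and by
convergence of second moments if $p=2$. The average of $|1_D-\chi|(a_i)$ tends to
$\E|1_D-\chi|(S)$, since $\mathbb P(S\in\partial D)=0$. So the error can be made
arbitrarily small, and Theorem~\ref{th_SE} follows. \hfill\IEEEQEDclosed

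An indicator of $b_i$ alone passes unchanged through this argument. Test
functions may therefore jump at atoms of $X$ whenever Assumption~\ref{as_x} holds
for such functions.

\section{Proof of Theorem~\ref{th_Bayes}}\label{app_Bayes}
\subsection{Consistency}
The identities in this subsection are the usual ones for Bayes-optimal
GAMP~\cite{Rangan11}. Suppose that $\E[\hat X_t(X-\hat X_t)]=0$ and
$\bar v_t=\mse_t/(L\delta)$ at all nodes, as for $t=0$. Then $\Delta=Z-Z_t$ is
independent of $(Z_t,W)$ and has variance $\bar v_t$. With $Y=g(Z,W)$, it follows
that $M_t=-\E[\Delta\mid Z_t,Y]/\bar v_t$.

For every $\theta$ we have $\E[\phi(\theta,\theta+\Delta,W;\bar v_t)]=0$. Write
this as an integral against the $\mathcal N(\theta,\bar v_t)$ density,
differentiate in $\theta$, and average over $\theta=Z_t$. This gives
\[
\bar\xi_{\Out,t}=-\E[\Delta M_t]/\bar v_t=\E[M_t^2]=I_l(\mse_t).
\]
Since $\E[Z_tM_t]=0$, we get $\E[ZM_t]=-\bar v_t\bar\xi_{\Out,t}$. Together with
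$\E[ZZ_t]=\E[Z^2]-\bar v_t$, this turns (\ref{SE1}) into
$\bar\zeta_t=\bar\xi_{\Out,t}$. Hence $\bar\eta_t=\eta_t$.

The terms of $\tilde H_t$ come from distinct nodes, so
$\E[\tilde H_t^2]=\bar\sigma_t^2$. Consequently
$\hat X_{t+1}=\E[X\mid\tilde X_t]$, which yields (\ref{mse}) and the
orthogonality at time $t+1$. The derivative of this posterior mean is
$\eta_t/(L\bar\sigma_t^2)$ times the posterior variance, so (\ref{SE3}) gives
$\bar v_{t+1}=\mse_{t+1}/(L\delta)$. This closes the induction.

The recursion is not degenerate, since $\E[M_0^2]=\bar\xi_{\Out,0}\ne0$ and $X$
is non-constant. Appendix~\ref{app_SE} thus gives
$N^{-1}\|\hat{\bs x}_t-\bs x\|^2\to\mse_t$.

\subsection{Comparison with Centralized GAMP}
The function $\mmse$ is continuous and nondecreasing. The function $I=I_1$ is
nonincreasing. This is known~\cite{Barbier19}, and can be seen as follows. For
$v'>v$, split $Z=\Theta'+\Delta'+\Delta$ into independent Gaussian parts, the
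last two with variances $v'-v$ and $v$. Then
$\E[\Delta/v\mid\Theta',Z,W]=(\Delta'+\Delta)/v'$. Hence the denoiser output for
$v'$ is the conditional mean, given $(\Theta',Y)$, of the output for $v$, and
Jensen's inequality applies.

Thus $\Phi$ is nondecreasing, and $e_t$ decreases to a limit that dominates every
fixed point. Holding $(Z,Y)$ fixed and realizing $\Theta$ continuously in $v$,
Fatou's lemma shows that $I$ is lower semicontinuous. Being nonincreasing, it is
right-continuous. So the limit of $e_t$ is the largest fixed point of $\Phi$.

Both bounds in (\ref{sandwich}) follow by induction. If
$\mse_\tau[k]\ge e_\tau\ge e_t$ for all $\tau\le t$ and $k$, then the argument in
(\ref{mse}) is at least $1/I(e_t)$, because $\eta_t\le L$. Hence
$\mse_{t+1}[l]\ge e_{t+1}$, and copying also preserves this bound.

Next suppose that $\mse_\tau[k]\le e_i$ for all $\tau\ge iLT$ and $k$, as for
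$i=0$. If $t\ge(i+1)LT$, then $\mse_t[l]$ was computed in an active iteration
$t'\ge(i+1)LT-T$. Distances are at most $L-1$, so $\mathcal S_{t'}[l]$ contains
all $L$ nodes, each with $\tau\ge iLT$. Now (\ref{mse}) gives
$\mse_t[l]\le\Phi(e_i)=e_{i+1}$. \hfill\IEEEQEDclosed

\begin{thebibliography}{99}
\bibitem{Donoho09}
D.~L. Donoho, A.~Maleki, and A.~Montanari, ``Message-passing algorithms for
compressed sensing,'' \emph{Proc. Nat. Acad. Sci.}, vol.~106, no.~45, 2009.
\bibitem{Rangan11}
S.~Rangan, ``Generalized approximate message passing for estimation with random
linear mixing,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011.
\bibitem{Bayati11}
M.~Bayati and A.~Montanari, ``The dynamics of message passing on dense graphs,
with applications to compressed sensing,'' \emph{IEEE Trans. Inf. Theory},
vol.~57, no.~2, 2011.
\bibitem{Javanmard13}
A.~Javanmard and A.~Montanari, ``State evolution for general approximate message
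passing algorithms, with applications to spatial coupling,''
\emph{Inf. Inference}, vol.~2, no.~2, 2013.
\bibitem{Takeuchi24}
K.~Takeuchi, ``Decentralized generalized approximate message-passing for
tree-structured networks,'' \emph{IEEE Trans. Inf. Theory}, 2024,
arXiv:2311.01032.
\bibitem{Hayakawa18}
R.~Hayakawa, A.~Nakai, and K.~Hayashi, ``Distributed approximate message passing
with summation propagation,'' in \emph{Proc. IEEE Int. Conf. Acoust. Speech
Signal Process.}, 2018.
\bibitem{Moallemi06}
C.~C. Moallemi and B.~Van Roy, ``Consensus propagation,''
\emph{IEEE Trans. Inf. Theory}, vol.~52, no.~11, 2006.
\bibitem{Bolthausen14}
E.~Bolthausen, ``An iterative construction of solutions of the TAP equations for
the Sherrington--Kirkpatrick model,'' \emph{Commun. Math. Phys.}, vol.~325,
no.~1, 2014.
\bibitem{Feng22}
O.~Y. Feng, R.~Venkataramanan, C.~Rush, and R.~J. Samworth, ``A unifying tutorial
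on approximate message passing,'' \emph{Found. Trends Mach. Learn.}, 2022,
arXiv:2105.02180.
\bibitem{Berthier20}
R.~Berthier, A.~Montanari, and P.-M. Nguyen, ``State evolution for approximate
message passing with non-separable functions,'' \emph{Inf. Inference}, vol.~9,
no.~1, 2020.
\bibitem{Gerbelot23}
C.~Gerbelot and R.~Berthier, ``Graph-based approximate message passing
iterations,'' \emph{Inf. Inference}, vol.~12, no.~4, 2023.
\bibitem{Lu21}
Y.~M. Lu, ``Householder dice: A matrix-free algorithm for simulating dynamics on
Gaussian and random orthogonal ensembles,'' \emph{IEEE Trans. Inf. Theory},
vol.~67, no.~12, 2021.
\bibitem{Li22}
G.~Li and Y.~Wei, ``A non-asymptotic framework for approximate message passing in
spiked models,'' 2022, arXiv:2208.03313.
\bibitem{Reeves25}
G.~Reeves, ``Dimension-free bounds for generalized first-order methods via
Gaussian coupling,'' 2025, arXiv:2508.10782.
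\bibitem{Chen26}
Y.~Chen, Y.~Shen, and X.~Xu, ``Approximate message passing with random
initialization for phase retrieval,'' 2026, arXiv:2608.01654.
\bibitem{Yang20}
G.~Yang, ``Tensor programs III: Neural matrix laws,'' 2020, arXiv:2009.10685.
\bibitem{Yang23}
G.~Yang and E.~Littwin, ``Tensor programs IVb: Adaptive optimization in the
infinite-width limit,'' 2023, arXiv:2308.01814.
\bibitem{Ranasinghe26}
K.~R.~R. Ranasinghe, T.~Takahashi, and G.~T.~F. de~Abreu, ``On the state
evolution of approximate message passing with discontinuous denoisers,'' 2026,
arXiv:2610.08256.
\bibitem{Barbier19}
J.~Barbier, F.~Krzakala, N.~Macris, L.~Miolane, and L.~Zdeborov\'a, ``Optimal
errors and phase transitions in high-dimensional generalized linear models,''
\emph{Proc. Nat. Acad. Sci.}, vol.~116, no.~12, 2019.
\bibitem{ReevesXuZadik}
G.~Reeves, J.~Xu, and I.~Zadik, ``All-or-nothing phenomena: From single-letter to
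high dimensions,'' arXiv:1912.13027.
\bibitem{Davidson01}
K.~R. Davidson and S.~J. Szarek, ``Local operator theory, random matrices and
Banach spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, vol.~1.
North-Holland, 2001.
\end{thebibliography}
\end{document}
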